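\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Norm}{Norm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

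\begin{document}

\title[Fermat's equation over three imaginary quadratic fields]{A short proof of \c Turca\c s's theorem on Fermat's equation over three imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\c Turca\c s showed that Serre's modularity conjecture over $\Q(i)$, $\Q(\sqrt{-2})$ or $\Q(\sqrt{-7})$ rules out non-trivial solutions of $a^p+b^p+c^p=0$ in that field, for every prime $p\geq 5$. We give a short proof which can be checked by hand. A twist of the Frey curve leads to a level at which the whole of the first cohomology modulo $p$ is Eisenstein, so that no modular form has to be lifted, computed or eliminated.
\end{abstract}

\maketitle

\section{Introduction}

The strategy by which Wiles proved Fermat's Last Theorem was carried over to $\Q(\sqrt2)$ by Jarvis and Meekin \cite{JM}, and to further real quadratic fields by Freitas and Siksek \cite{FS}. Over fields with complex places, \c Seng\"un and Siksek \cite{SS} obtained conditional results for sufficiently large exponents. \c Turca\c s \cite{T1} then reached every prime exponent $p\geq5$ over three imaginary quadratic fields, with Serre's modularity conjecture as his only hypothesis. Elliptic curves over many imaginary quadratic fields have since been proved modular \cite{CN}, but this does not replace the conjecture, which also supplies level lowering.

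The purpose of this note is to give a simpler proof of \c Turca\c s's theorem.

\begin{theorem}[{\cite[Theorem 1.1]{T1}}]\label{main}
Let $K$ be $\Q(i)$, $\Q(\sqrt{-2})$ or $\Q(\sqrt{-7})$, and suppose that Conjecture \ref{serre} is true for $K$. Then for no prime $p\geq5$ are there $a,b,c\in K\setminus\{0\}$ with
\begin{equation}\label{fermat}
a^p+b^p+c^p=0.
\end{equation}
\end{theorem}

The proof in \cite{T1}, like that of its extension \cite{T2} to other fields, depends on machine computation. One computes the abelianizations of certain congruence subgroups in order to lift a mod $p$ eigenform to characteristic zero, then computes the Bianchi newforms at the relevant levels, and then eliminates those that appear. The present argument differs in three respects.

\begin{enumerate}
\item We twist the Frey curve by an element which need not be a unit. Over $\Q(i)$ and $\Q(\sqrt{-2})$ this brings an odd prime into the level, but lowers the bound for its norm from $256$ to $50$ and $18$ respectively. In all three fields the level now divides $\pi m^2$, where $\pi$ has norm $2$ and the units of $K$ map bijectively onto the units modulo $m$.

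\item Thanks to this bijection, the cohomology at level $\pi m^2$ is controlled by a graph with at most six vertices. We deduce that a class is determined by its values on unipotent matrices, and on these the action of suitable Hecke operators can be written down. Everything takes place in characteristic $p$. This step replaces the lifting, the computation and the elimination of eigenforms.

\item A single irreducibility argument covers all $p\geq11$. The ray class group computations, the bound for torsion over quartic fields and the separate results for $p=13$ and $p=17$ used in \cite{T1} are not needed.
\end{enumerate}

Several ingredients are borrowed. The local analysis at $2$ is that of \cite[Section 4]{FS}, where the curve is twisted by units. The square of an odd prime enters the level in \cite[Section 3]{FS} as well, there on account of the class group. The irreducibility argument is a variant of the proof of \cite[Theorem 3.1]{T2}, which builds on Kraus \cite{Kraus}. Section \ref{apply} uses the modular symbols of Manin \cite{Manin} and Cremona \cite{Cremona} in a rudimentary form, and an elementary instance of Harder's description of boundary cohomology \cite{Harder}. Its main lemma is closely related to known results on link complements (Remark \ref{links}). Our contribution is the choice of twist and the direct treatment of the resulting level.

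Besides standard facts on elliptic curves and class field theory, we quote two results, both unconditional. The first disposes of $p=5$ and $p=7$, as it does in \cite{T1}. The second plays the part of Mazur's theorem in the proof over $\Q$.

\begin{theorem}[Gross--Rohrlich {\cite[Theorem 5.1]{GR}}]\label{small}
If $p\in\{5,7\}$ and \eqref{fermat} has a solution with $abc\neq0$ in a quadratic field, then that field is $\Q(\sqrt{-3})$.
\end{theorem}

\begin{theorem}[Kamienny \cite{Kam}, Kenku--Momose \cite{KM}]\label{torsion}
If $E$ is an elliptic curve over a quadratic field $K$, then every torsion point of $E(K)$ has order at most $18$.
\end{theorem}

\section{Mod $p$ eigenforms over $K$ and Serre's conjecture}

From here on $K$ is one of the three fields of Theorem \ref{main}. Its ring of integers $\OK$ is Euclidean. We write $G_K=\Gal(\overline K/K)$, and $\chi_p$ for the mod $p$ cyclotomic character.

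For a non-zero ideal $\fN$, let $\Gamma_0(\fN)$ be the group of matrices in $\GL_2(\OK)$ with lower left entry in $\fN$, and let $Y_0(\fN)$ be the quotient of hyperbolic $3$-space by this group. Let $p\geq5$ be prime. The stabilizers of points are finite of order prime to $p$, so
\[
H^1(Y_0(\fN),\Fpb)=\Hom(\Gamma_0(\fN),\Fpb).
\]

Let $\lambda$ be a prime element of $\OK$ coprime to $p\fN$. The matrices over $\OK$ with lower left entry in $\fN$ and determinant in $\lambda\OK^*$ form a disjoint union of $\Norm(\lambda)+1$ cosets $\Gamma_0(\fN)\alpha_j$. The Hecke operator $T_\lambda$ is given by
\begin{equation}\label{hecke}
(T_\lambda\varphi)(\gamma)=\sum_j\varphi(\alpha_j\gamma\alpha_{j'}^{-1}),
\end{equation}
where $j'$ is the index for which $\alpha_j\gamma\alpha_{j'}^{-1}\in\Gamma_0(\fN)$.

\begin{conjecture}\label{serre}
Let $p\geq5$ be unramified in $K$. Let $\rb:G_K\to\GL_2(\Fpb)$ be continuous and irreducible, with determinant $\chi_p$, and finite flat at each prime above $p$. Let $\fN$ be its Serre conductor, that is, its Artin conductor away from $p$. Then some non-zero $\varphi\in H^1(Y_0(\fN),\Fpb)$ satisfies
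\[
T_\lambda\varphi=\Tr\rb(\Frob_\lambda)\cdot\varphi
\]
for every prime element $\lambda$ coprime to $p\fN$.
\end{conjecture}

\begin{remark}
This is the hypothesis of \cite[Section 2]{T1}, for representations with cyclotomic determinant. There an eigenform is a character of the Hecke algebra of $H^1$; as $H^1$ has finite dimension, each such character belongs to an eigenvector. The eigenvector wording is that of \cite[Conjecture 2.2]{T2}.
\end{remark}

\section{The Fermat equation and a twisted Frey curve}

We fix coprime elements $\pi,m\in\OK$ as in Table \ref{data}. In each case $\pi\overline\pi=2$, so that $\OK/\pi=\F_2$. We write $\mathcal O_\pi$ for the completion of $\OK$ at $\pi$.

\begin{table}[ht]
\centering
\caption{The elements $\pi$ and $m$}\label{data}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$K$ & $\pi$ & $m$ & $\OK/m$ & $\Norm(\pi^2-1)$\\ \hline
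$\Q(i)$ & $1+i$ & $1+2i$ & $\Z/5$ & $5$\\ \hline
$\Q(\sqrt{-2})$ & $\sqrt{-2}$ & $1+\sqrt{-2}$ & $\Z/3$ & $9$\\ \hline
$\Q(\sqrt{-7})$ & $(1+\sqrt{-7})/2$ & $\overline\pi^{\,2}$ & $\Z/4$ & $8$\\ \hline
\end{tabular}
\end{table}

\begin{lemma}\label{units}
The map $\OK^*\to(\OK/m)^*$ is bijective, and $(\mathcal O_\pi/4)^*$ is generated by the images of $\OK^*$ and $m$.
\end{lemma}

\begin{proof}
The first claim is clear from the table, since $i\equiv2\pmod{1+2i}$. For $\Q(\sqrt{-7})$ we have $(\mathcal O_\pi/4)^*=\{\pm1\}$. For the other two fields this group has order $8$. In $\Q(i)$ the four units and $m$ are distinct modulo $4$. In $\Q(\sqrt{-2})$ we have $m^2=-1+2\sqrt{-2}\not\equiv\pm1\pmod4$, so $m$ has order $4$ in the quotient by $\pm1$.
\end{proof}

Suppose that \eqref{fermat} has a solution in $K$ with $abc\neq0$. By Theorem \ref{small} we have $p\geq11$, and we keep this assumption for the rest of the paper. In particular $p$ is unramified in $K$ and coprime to $2m$. After scaling, $a,b,c$ are pairwise coprime elements of $\OK$. The usual Frey curve $E_1:Y^2=X(X-a^p)(X+b^p)$ has invariants
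\[
c_4=16(b^{2p}-a^pc^p),\qquad \Delta=16(abc)^{2p},
\]
and $b^{2p}-a^pc^p$ is coprime to $abc$. Hence at each odd prime the model is minimal and semistable, and the valuation of $\Delta$ is a multiple of $p$.

Let $\fq\mid2$, and put $e=v_\fq(2)\leq2$. The residue field of $\fq$ is $\F_2$, so $\fq\mid abc$. Therefore $v_\fq(c_4)=4e$, and
\begin{equation}\label{jval}
v_\fq(j)=8e-2p\,v_\fq(abc)\quad\text{is negative and prime to }p.
\end{equation}
As $c_6^2/c_4^3=1-1728/j$ is a unit at $\fq$, we get $v_\fq(c_6)=6e$. Thus $u=-4c_4/c_6$ is a unit at every $\fq\mid2$. By \cite[Section V.5]{Sil}, the curve $E_1$ is, over $K_\fq$, the quadratic twist by $u$ of a Tate curve.

Using Lemma \ref{units}, choose $d=\varepsilon m^n$, with $\varepsilon\in\OK^*$ and $n\geq0$, such that $du\equiv1\pmod{4\mathcal O_\pi}$. We work with the twist of $E_1$ by $d$,
\[
E:\ Y^2=X(X-da^p)(X+db^p),
\]
and with the representation $\rb:G_K\to\GL_2(\F_p)$ on $E[p]$.

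\begin{lemma}\label{level}
The representation $\rb$ has determinant $\chi_p$ and is finite flat at the primes above $p$. Its Serre conductor divides $\pi m^2$.
\end{lemma}

\begin{proof}
The determinant is given by the Weil pairing. At a prime $\fq\nmid 2m$ the element $d$ is a unit, so $E$ is semistable and $p$ divides the valuation of its minimal discriminant. By the usual criterion \cite[Sections 2.9 and 4.1]{Serre87}, $\rb$ is unramified at $\fq$ if $\fq\nmid p$, and finite flat at $\fq$ if $\fq\mid p$. There remain $\pi$ and the unique prime dividing $m$.

The extension $K_\pi(\sqrt{du})/K_\pi$ is unramified, being generated by a root of $X^2-X-(du-1)/4$. So $E$ has multiplicative reduction at $\pi$, and the conductor exponent there is at most $1$.

At the prime dividing $m$, the curve $E$ is the twist of a semistable curve by a character $\eta$ with $\eta^2=1$. Wild inertia acts on $E[p]$ through the scalar $\eta$, so the conductor exponent is at most $2+2\operatorname{sw}(\eta)$, where $\operatorname{sw}$ is the Swan conductor. For $\Q(i)$ and $\Q(\sqrt{-2})$ the residue characteristic is odd, so $\operatorname{sw}(\eta)=0$. For $\Q(\sqrt{-7})$ the completion is $\Q_2$, and $\eta$ corresponds to $du$, which is a unit times a square. The conductor of $\eta$ then divides $4$, so $\operatorname{sw}(\eta)\leq1$. The exponent is at most $4$, as required for $m^2=\overline\pi^{\,4}$.
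\end{proof}

\section{Irreducibility of $\rb$}

Over $K_\pi$, Tate's parametrization gives an exact sequence
\begin{equation}\label{tate}
0\longrightarrow\mu_p\otimes\eta_\pi\longrightarrow E[p]\longrightarrow\F_p\otimes\eta_\pi\longrightarrow0,
\end{equation}
with $\eta_\pi$ unramified and $\eta_\pi^2=1$. By \eqref{jval} and \cite[Proposition V.6.1]{Sil}, some element of inertia at $\pi$ acts on $E[p]$ with order $p$. The line in \eqref{tate} is the only one that this element preserves.

\begin{theorem}\label{irred}
The representation $\rb$ is irreducible over $\F_p$.
\end{theorem}

\begin{proof}
Suppose that $C\subset E[p]$ is a $G_K$-stable line, and let $\theta$ be the character of $G_K$ on $E[p]/C$. Then $C$ is the line in \eqref{tate}, so $\theta^2$ is trivial on the decomposition group at $\pi$. Locally at every prime, $E$ is a quadratic twist of a semistable curve, so $\theta^2$ is unramified away from $p$. At a prime $\fp\mid p$ the curve is semistable and $K_\fp/\Q_p$ is unramified. By \cite[Sections 1.11 and 1.12]{Serre72}, the existence of $C$ excludes supersingular reduction, and $\theta$ agrees on inertia at $\fp$ with $1$ or with $\chi_p$. Let $\Sigma$ be the set of $\fp\mid p$ of the second kind.

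Artin reciprocity, applied to $\theta^2$ and the principal id\`ele $\pi$, now gives
\[
\prod_{\fp\in\Sigma}\Norm_{K_\fp/\Q_p}(\pi)^2\equiv1\pmod p.
\]
If $\Sigma$ contains all the primes above $p$, this says that $4\equiv1\pmod p$. If $p$ splits and $\Sigma=\{\fp\}$, it says that $\fp\mid\pi^2-1$, whence $p\leq5$ by Table \ref{data}. So $\Sigma$ is empty. Then $\theta^2$ is unramified everywhere, and is trivial because $K$ has class number one.

The twist of $E/C$ by $\theta$ therefore has a $K$-rational point of order $p$. It also has one of order $2$, since $E$ does, and neither an isogeny of odd degree nor a quadratic twist changes the Galois module of $2$-torsion points. As $2p\geq22$, this contradicts Theorem \ref{torsion}.
\end{proof}

\begin{corollary}\label{image}
The image of $\rb$ contains $\SL_2(\F_p)$. In particular, $\rb$ is absolutely irreducible.
\end{corollary}

\begin{proof}
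The image is irreducible and has an element of order $p$. Every such subgroup of $\GL_2(\F_p)$ contains $\SL_2(\F_p)$, by \cite[Proposition 15]{Serre72}.
\end{proof}

\section{Applying Serre's conjecture at level $\pi m^2$}\label{apply}

Conjecture \ref{serre} attaches to $\rb$ an eigenform of level dividing $\pi m^2$. We show that there is no such eigenform. It is convenient to begin with the group
\[
\Gamma=\{\gamma\in\Gamma_0(\pi):\gamma\equiv1\bmod m\},
\]
which is conjugate to a subgroup of $\Gamma_0(\pi m^2)$.

For $A=\OK$ or $A=\OK/m$, we make $\mathbb P^1(A)$ into a graph by joining two points when they are represented by the columns of a matrix in $\GL_2(A)$. Call these graphs $\mathcal X$ and $\mathcal D$ respectively. Reduction modulo $m$ maps $\mathcal X$ to $\mathcal D$.

The graph $\mathcal X$, whose vertex set is $K\cup\{\infty\}$, is connected. Indeed $\GL_2(\OK)$ is transitive on its vertices and, by Euclid's algorithm, is generated by $\mat0110$ and the upper triangular matrices, all of which preserve the component of $\infty$.

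For $\OK/m=\Z/5$ and $\Z/3$, the graph $\mathcal D$ is complete, on six and on four vertices. For $\Z/4$ it has six vertices, two of which are joined exactly when they differ modulo $2$, so it is an octahedron. In each case $\mathcal D$ becomes simply connected when its triangles are filled in, and the neighbours of any vertex span a connected subgraph. Moreover every ordered triangle is the image of $(\infty,0,1)$ under an element of $\GL_2(\OK/m)$.

\begin{lemma}\label{key}
A homomorphism $\psi:\Gamma\to\Fpb$ which vanishes on all unipotent elements is zero.
\end{lemma}

\begin{proof}
An element of $\Gamma$ fixing a vertex of $\mathcal X$ is conjugate in $\GL_2(\OK)$ to a triangular matrix. The diagonal entries are units congruent to $1$ modulo $m$, so by Lemma \ref{units} the element is unipotent. Thus $\psi$ vanishes on vertex stabilizers, and we can define, one orbit at a time, an $\Fpb$-valued function $h$ on the vertices with
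\[
h(\gamma x)=h(x)+\psi(\gamma)\qquad(\gamma\in\Gamma).
\]
The \emph{increment} $h(y)-h(x)$ along an oriented edge $(x,y)$ depends only on the $\Gamma$-orbit of the edge. We must show that $h$ itself is $\Gamma$-invariant.

\smallskip
(i) \emph{Orbits of edges.} Call a vertex of $\mathcal X$ \emph{red} if it reduces to $\infty$ modulo $\pi$, and \emph{blue} if it reduces to $0$ or $1$. Call its image in $\mathcal D$ its \emph{label}. Colours and labels are $\Gamma$-invariant. The ends of an edge differ modulo $\pi$, so they are never both red.

By Lemma \ref{units}, every unit of $\OK/\pi m$ lifts to $\OK^*$. This has two consequences. First, the map
\begin{equation}\label{onto}
\GL_2(\OK)\longrightarrow\GL_2(\F_2)\times\GL_2(\OK/m)
\end{equation}
is onto, as the target is generated by elementary and diagonal matrices. Secondly, if two oriented edges agree modulo $\pi m$, we may rescale the columns of the matrices $g,g'$ representing them so that $g\equiv g'\pmod{\pi m}$; then $g'g^{-1}\in\Gamma$ carries one edge to the other. Now $\mat1m01\in\Gamma$ fixes $\infty$ and exchanges $0$ and $1$ modulo $\pi$. So the orbit of an oriented edge is determined by the colours and labels of its ends.

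For adjacent $s,t\in\mathcal D$ we may therefore let $R(s,t)$ be the increment along an edge from a red vertex labelled $s$ to a blue vertex labelled $t$, and $B(s,t)=-B(t,s)$ the increment when both vertices are blue. Such edges exist by \eqref{onto}.

\smallskip
(ii) \emph{Two relations.} The triangle $(\infty,0,1)$ of $\mathcal X$ is coloured red, blue, blue. By \eqref{onto} we can move it, keeping the colours, so that its labels form any given triangle of $\mathcal D$. Hence
\begin{equation}\label{rel1}
B(t,t')=R(s,t')-R(s,t)\quad\text{for every triangle }(s,t,t')\text{ of }\mathcal D.
\end{equation}
We claim that also
\begin{equation}\label{rel2}
B(t,t')+B(t',t'')+B(t'',t)=0\quad\text{for every triangle }(t,t',t'')\text{ of }\mathcal D.
\end{equation}
When $\mathcal D$ is complete, this follows from \eqref{rel1} on taking for $s$ any fourth vertex. For $K=\Q(\sqrt{-7})$, consider
\[
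(\infty,\ 0,\ 1/\pi,\ \overline\pi),
\]
which is a $4$-cycle in $\mathcal X$ because $1-\pi\overline\pi=-1$. Since $\pi+\overline\pi=1$ and $\overline\pi\equiv2\pmod m$, it reduces to $(\infty,0,\infty,1)$ modulo $\pi$ and to $(\infty,0,-1,2)$ modulo $m$. Apply a matrix of $\GL_2(\OK)$ which exchanges $0$ and $\infty$ modulo $\pi$, and which takes the triangle $(\infty,-1,2)$ of $\mathcal D$ to $(t,t',t'')$. The new cycle is coloured blue, red, blue, blue. Its labels are $(t,s,t',t'')$, where $(s,t,t')$ is the image of the triangle $(0,\infty,-1)$. The increments around it add up to zero:
\[
-R(s,t)+R(s,t')+B(t',t'')+B(t'',t)=0.
\]
Together with \eqref{rel1}, this proves \eqref{rel2}.

\smallskip
(iii) \emph{Conclusion.} By \eqref{rel2} and simple connectedness, there is a function $h_{\mathrm{blue}}$ on the vertices of $\mathcal D$ with $B(t,t')=h_{\mathrm{blue}}(t')-h_{\mathrm{blue}}(t)$. By \eqref{rel1}, for fixed $s$ the quantity $h_{\mathrm{blue}}(t)-R(s,t)$ takes equal values at adjacent neighbours $t$ of $s$. It is therefore independent of $t$; call it $h_{\mathrm{red}}(s)$. For a vertex $x$ of $\mathcal X$ labelled $s$, let $h_0(x)$ be $h_{\mathrm{red}}(s)$ or $h_{\mathrm{blue}}(s)$, according to the colour of $x$. Then $h_0$ is $\Gamma$-invariant and has the same increment as $h$ along every edge. Since $\mathcal X$ is connected, $h-h_0$ is constant. So $h$ is $\Gamma$-invariant, and $\psi=0$.
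\end{proof}

\begin{remark}\label{links}
The three ideals $(\pi m)$ are $(3+i)$, $(2-\sqrt{-2})$ and $(1-\sqrt{-7})$. All of them occur in the computer-assisted classification, by Baker, Goerner and Reid \cite[Theorem 1.1]{BGR}, of the principal congruence subgroups which are groups of links in $S^3$. Such groups are generated by parabolic elements, so Lemma \ref{key} can also be deduced from their work. The proof above is independent of it.
\end{remark}

\begin{lemma}\label{eis}
Let $\fN$ divide $\pi m^2$, and let $\lambda\equiv1\pmod{p\fN}$ be a prime element of $\OK$. Then $T_\lambda$ acts on $H^1(Y_0(\fN),\Fpb)$ as multiplication by $2$.
\end{lemma}

\begin{proof}
Let $\varphi\in\Hom(\Gamma_0(\fN),\Fpb)$ and put $\psi=T_\lambda\varphi-2\varphi$. We first show that $\psi(\gamma)=0$ for every unipotent $\gamma\in\Gamma_0(\fN)$. For a suitable $g\in\GL_2(\OK)$ and $x\in\OK$ we have $\gamma=U(x)$, where $U(x)=g\mat1x01g^{-1}$. Replacing $\gamma$ by its power of exponent $\Norm(\lambda\fN)$, which is prime to $p$, we may assume that $x\in\lambda\fN$.

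Let $j$ run through representatives of $\OK/\lambda$ chosen in $\fN$, and put
\[
\alpha_\infty=g\begin{pmatrix}\lambda&0\\0&1\end{pmatrix}g^{-1},\qquad
\alpha_j=g\begin{pmatrix}1&j\\0&\lambda\end{pmatrix}g^{-1}.
\]
These $\Norm(\lambda)+1$ matrices have determinant $\lambda$, are congruent to $1$ modulo $\fN$, and are inequivalent under left multiplication by $\GL_2(\OK)$. So they may be used in \eqref{hecke}. The conjugates $\alpha_\infty\gamma\alpha_\infty^{-1}=U(\lambda x)$ and $\alpha_j\gamma\alpha_j^{-1}=U(x/\lambda)$ lie in $\Gamma_0(\fN)$. Hence
\[
(T_\lambda\varphi)(\gamma)=\varphi(U(\lambda x))+\lambda\overline\lambda\,\varphi(U(x/\lambda))
=\varphi\big(U((\lambda+\overline\lambda)x)\big)=2\varphi(\gamma),
\]
because the rational integer $\lambda+\overline\lambda$ is congruent to $2$ modulo $p$.

Now let $\delta=\mat100m$. The group $\delta\Gamma\delta^{-1}$ lies in $\Gamma_0(\pi m^2)\subseteq\Gamma_0(\fN)$, and $\psi$ vanishes on it by Lemma \ref{key}. It contains the kernel of reduction modulo $\pi m^2$. So $\psi$ factors through a subgroup of $\GL_2(\OK/\pi m^2)$, whose order has no prime factor greater than $5$. Thus $\psi=0$.
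\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rb$ be the representation attached above to a solution with $abc\neq0$. By Lemma \ref{level} and Corollary \ref{image}, it satisfies the hypotheses of Conjecture \ref{serre}, with $\fN\mid\pi m^2$. The conjecture and Lemma \ref{eis} give
\[
\Tr\rb(\Frob_\lambda)=2\quad\text{for all prime elements }\lambda\equiv1\pmod{p\fN}.
\]
These elements generate the primes, coprime to $p\fN$, which split completely in the ray class field $L$ of modulus $p\fN$. By Chebotarev's theorem, $\Tr\rb=2$ on the whole of $\Gal(\overline K/L)$. But $L/K$ is abelian and $\SL_2(\F_p)$ is perfect, so Corollary \ref{image} shows that $\rb(\Gal(\overline K/L))$ contains $\SL_2(\F_p)$. In particular it contains the matrix $-1$, whose trace is $-2\neq2$. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGR} M. D. Baker, M. Goerner and A. W. Reid, \emph{All principal congruence link groups}, J. Algebra \textbf{528} (2019); arXiv:1802.01275.

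\bibitem{CN} A. Caraiani and J. Newton, \emph{On the modularity of elliptic curves over imaginary quadratic fields}, arXiv:2301.10509.

\bibitem{Cremona} J. E. Cremona, \emph{Hyperbolic tessellations, modular symbols, and elliptic curves over complex quadratic fields}, Compositio Math. \textbf{51} (1984), 275--324.

\bibitem{FS} N. Freitas and S. Siksek, \emph{Fermat's Last Theorem over some small real quadratic fields}, Algebra Number Theory \textbf{9} (2015), 875--895.

\bibitem{GR} B. H. Gross and D. E. Rohrlich, \emph{Some results on the Mordell--Weil group of the Jacobian of the Fermat curve}, Invent. Math. \textbf{44} (1978), 201--224.

\bibitem{Harder} G. Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\GL_2$}, Invent. Math. \textbf{89} (1987), 37--118.

\bibitem{JM} F. Jarvis and P. Meekin, \emph{The Fermat equation over $\Q(\sqrt2)$}, J. Number Theory \textbf{109} (2004), 182--196.

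\bibitem{Kam} S. Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. \textbf{109} (1992), 221--229.

\bibitem{KM} M. A. Kenku and F. Momose, \emph{Torsion points on elliptic curves defined over quadratic fields}, Nagoya Math. J. \textbf{109} (1988), 125--149.

\bibitem{Kraus} A. Kraus, \emph{Courbes elliptiques semi-stables et corps quadratiques}, J. Number Theory \textbf{60} (1996), 245--253.

\bibitem{Manin} Yu. I. Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 19--66.

\bibitem{SS} M. H. \c Seng\"un and S. Siksek, \emph{On the asymptotic Fermat's Last Theorem over number fields}, Comment. Math. Helv. \textbf{93} (2018); arXiv:1609.04458.

\bibitem{Serre72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

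\bibitem{Serre87} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\Gal(\overline\Q/\Q)$}, Duke Math. J. \textbf{54} (1987), 179--230.

\bibitem{Sil} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem{T1} G. C. \c Turca\c s, \emph{On Fermat's equation over some quadratic imaginary number fields}, Res. Number Theory \textbf{4} (2018); arXiv:1710.10163.

\bibitem{T2} G. C. \c Turca\c s, \emph{On Serre's modularity conjecture and Fermat's equation over quadratic imaginary fields of class number one}, J. Number Theory \textbf{209} (2020), 516--530; arXiv:1908.11690.

\end{thebibliography}

\end{document}
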